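\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\bx}{\bar x}
\newcommand{\bt}{\bar t}
\newcommand{\ii}{{\rm i}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sn}{\mathsf{n}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\LARGE\bf Thermodynamic limit of form factors\\[1ex] in $\mathfrak{gl}(N+1)$-invariant spin chains}
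\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The large-volume asymptotics of the form factors of all local operators in the $\mathfrak{gl}(N+1)$-invariant Heisenberg chain is calculated, for any $N$ and any finite Fermi boundaries. Between Bethe states close to the Fermi sea, a form factor equals a power of the length, times an amplitude, times a matrix element of a free boson vertex operator. The exponents are those predicted by Izergin, Korepin and Reshetikhin. No determinant representation for the form factors is used. The main tool is a Gaussian estimate for the highest coefficient, which turns the sum formula for scalar products into a series converging uniformly in the volume.
\end{abstract}

\section{Introduction}

Our starting point is the paper \cite{HLPRS20}, where the action of the monodromy matrix on nested Bethe vectors was used to obtain recursions for the highest coefficient in the sum formula for scalar products. Such formulas are meant to lead to form factors, and then to correlation functions, of long chains. However, the sum formula has exponentially many singular terms, and in \cite{HLPRS20} it was considered unfit for this purpose until a determinant form is found. We show that the thermodynamic limit can be taken in the sum formula itself. This works for any rank and for an operator acting on any finite number of sites.

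We consider the chain of $L$ spins in $\CC^{N+1}$ with Hamiltonian $\sum_j\mathbf P_{j,j+1}$, in the regime where the Bethe roots fill $N$ bounded Fermi zones \cite{Sut75}. Using finite-size corrections to the energy, Izergin, Korepin and Reshetikhin \cite{IKR89} predicted that it is described at low energy by $N$ free bosons, with exponents given by the dressed charge matrix. A derivation of this picture from the lattice requires the asymptotics of the form factors, which vanish as non-integer powers of $L$.

In rank one this asymptotics was extracted from Slavnov's determinant in \cite{Sla90} for the Bose gas, and in \cite{KKMST09,KKMST11,Koz17} for one-site operators in the XXZ chain. Its relation to correlation functions and to the free boson is explained in \cite{KKMST11b,KM15}. For higher rank, Kozlowski and Ragoucy \cite{KR16} formulated the expected behavior as a hypothesis. They checked it for one-site operators in the $SU(3)$ chain, using the determinants of \cite{BPRS13,PRS14}. In rank two there is also a series for mean values of local operators \cite{HPP21}. Separation of variables gives determinants in any rank \cite{GLRV21,GPR22}, but to our knowledge their large-$L$ asymptotics has not been found.

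Our main result is theorem~\ref{main}. For every $N$ and every local operator $O$, the normalized form factor between Bethe states close to the Fermi sea is, up to a phase,
\[
L^{-\Delta}\Bigl(A_O\prod_{s=1}^N\langle\lambda_s^+|V_{\nu_s^+}|\mu_s^+\rangle\langle\lambda_s^-|V_{\nu_s^-}|\mu_s^-\rangle+o(1)\Bigr),\qquad \Delta=\tfrac12\bigl(|\nu^+|^2+|\nu^-|^2\bigr).
\]
Here $V_\nu$ is the chiral vertex operator, the partitions $\lambda_s^\pm,\mu_s^\pm$ describe excitations at the $2N$ Fermi points, and $\nu^\pm$ are given by the dressed charge. This is the behavior postulated in \cite{KR16}. The two states may have arbitrary different diagonal twists. We also prove that the basic amplitudes are generically non-zero, identify the $1/L$ term of a neutral operator with the free boson currents, and treat particles and holes away from the Fermi points. For general operators on several sites we do not know of an earlier result even for $N=1$.

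The new ingredient is theorem~\ref{HC}. After normalization, the highest coefficient is a product of Cauchy determinants convolved with a holomorphic function of size $e^{-cn^2}$, where $n$ is the number of its arguments. We prove this by applying the sum formula to short auxiliary chains. The idea of choosing the model to suit the question comes from \cite{Kor82} and is used in \cite{HLPRS20}. The separation of a Cauchy determinant from a smooth part, and its treatment by means of the counting function, are taken from \cite{Sla90,KKMST09}.

Our states are specified by their quantum numbers, and we prove that they exist. It is generally believed that they are the ground state and the low-lying states of the chain in suitable fields. We neither prove nor use this, and we do not sum the form factor series.

Sections~\ref{Not} and~\ref{BV} fix the notation and describe the Bethe states. Section~\ref{SHC} contains the estimate for the highest coefficient and an exact series for form factors. The main results are in section~\ref{TL}. The longer proofs are given in appendices~\ref{ApA}--\ref{ApD}.

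\section{RTT-algebra and notation}\label{Not}

We use the conventions of \cite{HLPRS20} with $c=\ii$. Thus $R(u,v)=\mathbf I+g(u,v)\mathbf P$, where $g(u,v)=\ii/(u-v)$ and $f=1+g$. The monodromy matrix obeys the $RTT$ relation, and $\alpha_1,\dots,\alpha_N$ are the ratios of its consecutive vacuum eigenvalues. We write a Bethe parameter of color $s$ as $u-\ii s/2$ and call $u$ a rapidity. Every rapidity carries its color, so a function of a rapidity means a collection of $N$ functions. All rapidities lie in the strip $|\im u|<1/4$.

We only need finite chains whose sites are evaluation modules on the exterior powers $\Lambda^s\CC^{N+1}$. Depending on its inhomogeneity, such a site has the function
\begin{equation}
\alpha_{s,w}(u)=\frac{u-w}{u-w-\ii}\quad\text{if $u$ has color $s$},\qquad \alpha_{s,w}(u)=1\quad\text{otherwise},
\end{equation}
with any $w\in\CC$. The function $\alpha$ of a chain is the product over its sites. The Heisenberg chain has $\alpha=\alpha_0^L$, where $\alpha_0=\alpha_{1,-\ii/2}$. A \emph{local operator} is a fixed operator $O$ on the first $M$ sites. It has charge $q\in\ZZ^N$ if it raises the number of quasiparticles of color $s$ by $q_s$. Every local operator is a sum of operators of definite charge.

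\subsection{Notation}

Let $u,v$ have colors $s,s'$. Put
\[
\phi(u,v)=\begin{cases}f(u,v),&s=s',\\ \frac{u-v-\ii/2}{u-v+\ii/2},&s=s'+1,\\ 1&\text{otherwise},\end{cases}\qquad
\theta(u,v)=\begin{cases}-2\arctan(u-v),&s=s',\\ 2\arctan 2(u-v),&|s-s'|=1,\\0&\text{otherwise}.\end{cases}
\]
Let $\vartheta=\theta-\pi(s-s')$ if $|s-s'|=1$, and $\vartheta=\theta$ otherwise. Both $\theta$ and $\vartheta$ are antisymmetric. Define $\sigma$ by $\phi=\sigma e^{\ii\vartheta/2}$. Then $1/\sigma$ is holomorphic in the strip, antisymmetric for equal colors and symmetric for different colors.

A bar denotes a set $\bt=\{\bt^1,\dots,\bt^N\}$ of rapidities. When sets are inserted into $\alpha$ or $\phi$ we take products, and when they are inserted into $\theta$ or $\vartheta$ we take sums. The latter rule extends linearly to the formal difference $\delta=\bx-\bt$, and we write $\delta(h)=\sum_jh(x_j)-\sum_kh(t_k)$. Finally, $\sigma(\bt)=\prod_{j<k}\sigma(t_j,t_k)$ and $\sigma'(\bx)=\prod_{j<k}\sigma(x_k,x_j)$.

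A \emph{kernel} is a family of functions $\Phi(\bx|\bt)$. It is neutral if it vanishes unless $\#\bx^s=\#\bt^s$ for all $s$. For kernels that are symmetric, respectively antisymmetric, in each $\bx^s$ and $\bt^s$, we define
\begin{align*}
(\Phi\star\Psi)(\bx|\bt)&=\sum_{\rm part}\Phi(\bx_\so|\bt_\so)\Psi(\bx_\st|\bt_\st)\,\phi(\bx_\st,\bx_\so)\phi(\bt_\so,\bt_\st),\\
(\Phi\circ\Psi)(\bx|\bt)&=\sum_{\rm part}\pm\,\Phi(\bx_\so|\bt_\so)\Psi(\bx_\st|\bt_\st).
\end{align*}
The sums run over partitions of $\bx$ and $\bt$ into two subsets. The sign is the product over the colors of the signs of the shuffles. Both products are associative, and multiplication by $\alpha(\bx)$ or $\alpha(\bt)$ is an automorphism. Neutral kernels commute under $\circ$. For a function $k(t,x)$, let $\Det[k]$ be the neutral kernel $\prod_s\det_{j,l}k(t^s_l,x^s_j)$. The Laplace expansion gives $\Det[k]\circ\Det[k']=\Det[k+k']$.

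To a symmetric kernel we associate the antisymmetric kernel
\begin{equation}
\hat\Phi(\bx|\bt)=\frac{\Phi(\bx|\bt)\,e^{-\ii\vartheta(\bt,\bx)/2}}{\sigma'(\bx)\sigma(\bt)}.
\end{equation}
We have $\phi(\bt_\so,\bt_\st)\sigma(\bt_\so)\sigma(\bt_\st)=\pm\sigma(\bt)e^{\ii\vartheta(\bt_\so,\bt_\st)/2}$, and similarly for $\bx$. Hence
\begin{equation}\label{hat}
\widehat{\Phi\star\Psi}(\bx|\bt)=\sum_{\rm part}\pm\,\hat\Phi(\bx_\so|\bt_\so)\hat\Psi(\bx_\st|\bt_\st)\,e^{-\ii\vartheta(\bx_\so+\bt_\so,\delta_\st)/2},\qquad\delta_\st=\bx_\st-\bt_\st.
\end{equation}
The letters $C,c$ denote positive constants that may change from line to line.

\section{Bethe vectors}\label{BV}

Let $\BB(\bt)$ and $\CC(\bx)$ be the Bethe vector and its dual, normalized as in \cite{HLPRS17a}, and let $S_\alpha(\bx|\bt)=\CC(\bx)\BB(\bt)$. We use the following known facts.

First, for the product of two chains with functions $\alpha'$ and $\alpha''$ one has \cite{HLPRS17a}
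\begin{equation}\label{cop}
\begin{aligned}
\BB(\bt)&=\sum_{\rm part}\alpha'(\bt_\st)\phi(\bt_\so,\bt_\st)\,\BB'(\bt_\so)\otimes\BB''(\bt_\st),\\
\CC(\bx)&=\sum_{\rm part}\alpha''(\bx_\so)\phi(\bx_\st,\bx_\so)\,\CC'(\bx_\so)\otimes\CC''(\bx_\st).
\end{aligned}
\end{equation}
Second, the sum formula \cite{Kor82,Res86,HLPRS17a} reads
\begin{equation}\label{sum}
S_\alpha=\bigl(\alpha(\bx)Z\bigr)\star\bigl(\alpha(\bt)Z^T\bigr),\qquad Z^T(\bx|\bt)=Z(\bt|\bx).
\end{equation}
The highest coefficient $Z$ is a neutral rational kernel that does not depend on the model. Third, if $x_1$ and $t_1$ are the first variables of the same color, then \cite[Prop.~3.1]{HLPRS17b} becomes
\begin{equation}\label{res}
\hat Z(\bx|\bt)=g(t_1,x_1)\,\hat Z(\bx\setminus x_1|\bt\setminus t_1)+\text{regular},\qquad x_1\to t_1.
\end{equation}

The trivial representation in \eqref{sum} shows that $Z^T$ is the $\star$-inverse of $Z$. Therefore $\alpha(\bx)Z=S_\alpha\star(\alpha(\bt)Z)$, that is,
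\begin{equation}\label{key}
\alpha(\bx)\hat Z(\bx|\bt)=\sum_{\rm part}\pm\,\hat S_\alpha(\bx_\so|\bt_\so)\,\alpha(\bt_\st)\hat Z(\bx_\st|\bt_\st)\,e^{-\ii\vartheta(\bx_\so+\bt_\so,\delta_\st)/2}.
\end{equation}
The term with $\bx_\so=\bt_\so=\varnothing$ is $\alpha(\bt)\hat Z(\bx|\bt)$.

The recursion \cite[Prop.~4.1]{HLPRS17a} expresses Bethe vectors through monodromy entries. Its coefficients have poles where rapidities of adjacent colors differ by $\pm\ii/2$, and simple poles at coinciding rapidities of one color, which cancel by symmetry. So for a single site with large $w$, $\hat S_\alpha$ is holomorphic in any given bounded part of the strip. The zeros of $\alpha_{s,w}(\bx)-\alpha_{s,w}(\bt)$ move with $w$ and $s$ unless $\bx=\bt$. Hence \eqref{key} shows, by induction on $\#\bx$, that the poles \eqref{res} are the only singularities of $\hat Z$ in the strip. They cancel in \eqref{sum}, so $\hat S_\alpha$ is holomorphic wherever $\alpha$ is.

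For one site of the Heisenberg chain the same recursion gives
\begin{equation}\label{one}
\BB(t^1,\dots,t^k)=\frac{\ii}{t^1-\ii/2}\prod_{s=2}^k\frac{\ii}{t^s-t^{s-1}+\ii/2}\;{\rm e}_{k+1},
\end{equation}
where $t^s$ has color $s$. Apart from $\BB(\varnothing)={\rm e}_1$, all other Bethe vectors vanish, and $\CC$ is the transpose of $\BB$.

\subsection{States close to the Fermi sea}

Fix Fermi boundaries $B_1,\dots,B_N>0$ and put $J_s=[-B_s,B_s]$. Let $p(u)=2\arctan2u$ for color $1$ and $p=0$ for the other colors. Let $K$ be the integral operator on $\bigoplus_sL^2(J_s)$ with kernel $\partial_v\theta(u,v)/2\pi$. The densities $\rho_s$ and the dressed charge $\cZ_{ss'}(u)$ are defined by
\begin{equation}
(1+K)\rho=p'/2\pi,\qquad \bigl((1+K)\cZ_{\cdot\,s'}\bigr)_s=\delta_{ss'}.
\end{equation}
These equations also extend the solutions to the strip. Put $\cZ=(\cZ_{ss'}(B_s))$, $\zeta_s(u)=\int_{-B_s}^u\rho_s$ and $\sn_s=\zeta_s(B_s)$.

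\begin{lemma}\label{pos}
The operator $1+K$ is positive and invertible. All the functions $\rho_s$ and $\cZ_{ss'}$ are strictly positive on $\RR$.
\end{lemma}

A state is labeled by integers $r_s=L\sn_s+O(1)$, by a vector $D$ in a bounded subset of $\CC^N$, and by $2N$ fixed partitions $\mu=(\mu_s^\pm)$. Its roots $\bt$, with $\#\bt^s=r_s$, are defined by
\begin{equation}\label{BE}
\xi^t(t^s_j)=j-\tfrac12+\mu^+_{s,r_s+1-j}-\mu^-_{s,j},\qquad
\xi^t(u)=\frac{Lp(u)+\theta(u,\bt)}{2\pi}+\frac{r_s}2-D_s,
\end{equation}
where $u$ has color $s$. These are the logarithmic Bethe equations with twists
\[
\kappa_s=(-1)^{r_{s-1}+r_{s+1}}e^{-2\pi\ii D_s},\qquad r_0=L,\quad r_{N+1}=0.
\]
Indeed, they imply
\begin{equation}\label{BEexp}
\alpha_0^L(t^s_j)=\kappa_s(-1)^{r_s-1}e^{\ii\vartheta(t^s_j,\bt)}.
\end{equation}
For the periodic chain $D_s\in\ZZ+(r_{s-1}+r_{s+1})/2$, and integer shifts of $D$ are the Umklapp excitations.

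\begin{lemma}\label{roots}
For large $L$, the system \eqref{BE} has a solution for which $\xi^t-L\zeta$ stays bounded in a complex neighborhood of the zones $J_s$. It is holomorphic in $D$ and real for real $D$.

Let $\bt$ and $\bx$ be such solutions with labels $(r,D,\mu)$ and $(r+q,D+d,\lambda)$. Put $\delta_L=\bx-\bt$ and $F_L=\xi^x-\xi^t$. Then $F_L=F+O(1/L)$, and $\delta_L(h)=\delta(h)+O(1/L)$ for $h$ holomorphic near the zones, where
\begin{equation}\label{shift}
\delta(h)=\sum_s\Bigl(q_sh_s(B_s)-\int_{J_s}h_s'F_s\Bigr),\qquad F_s(u)=\frac{\theta(u,\delta)}{2\pi}+\frac{q_s}2-d_s.
\end{equation}
The matrix $\cZ$ is invertible, and the numbers $\nu_s^+=q_s-F_s(B_s)$ and $\nu_s^-=F_s(-B_s)$ are
\begin{equation}\label{nu}
\nu^\pm=\pm\cZ d+\tfrac12(\cZ^T)^{-1}q .
\end{equation}
\end{lemma}

Both lemmas are proved in appendix~\ref{ApA}. To normalize the states, put
\[
\mathcal N(\bt)=\det\Bigl(2\pi\frac{\partial\,\xi^t(t_j)}{\partial t_k}\Bigr)=W(\bt)\prod_j2\pi(\xi^t)'(t_j),\qquad
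W(\bt)=\det\Bigl(\delta_{jk}+\frac{K(t_j,t_k)}{(\xi^t)'(t_k)}\Bigr).
\]
By lemma~\ref{roots} and Hadamard's inequality, $W(\bt)\to\det(1+K)>0$. We define
\begin{equation}\label{norm}
|r,D,\mu\rangle=\frac{\BB(\bt)}{\sigma(\bt)\sqrt{\mathcal N(\bt)}},\qquad
\langle r,D,\mu|=\frac{(-1)^{\#\bt}\,\CC(\bt)}{\alpha_0^L(\bt)\,\sigma'(\bt)\sqrt{\mathcal N(\bt)}}.
\end{equation}
The Gaudin formula \cite[Thm.~4.1]{HLPRS17b}, applied to the functions $\alpha_s/\kappa_s$, says that the product of these vectors is $1$. For real $D$ they are Hermitian conjugate. Indeed, the identity
\[
\bigl(\BB(\bt)/\sigma(\bt)\bigr)^\dagger=(-1)^{\#\bt}\,\CC(\bt)/\bigl(\alpha(\bt)\sigma'(\bt)\bigr)
\]
holds for real $\bt$ on one site by \eqref{one}, and it is preserved by \eqref{cop}.

\section{Highest coefficient}\label{SHC}

Fix $B>\max_s B_s$. We call an antisymmetric kernel \emph{small} if it is holomorphic on some complex neighborhood of $[-B,B]$ and bounded there by $Ce^{-cn^2}$, where $n=\#\bx$. The neighborhood must not depend on $n$.

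A bound $(Cn)^{Cn}$ already implies smallness. Indeed, an antisymmetric function vanishes when two variables of one color coincide. Applying the Schwarz lemma to $k$ such variables in turn, we gain a factor $\varkappa^{k(k-1)/2}$ on a smaller neighborhood, with $\varkappa<1$. Consequently $\Det[k]$ is small for holomorphic $k$, and smallness is preserved by $\circ$ and by multiplication by holomorphic one-particle factors.

\begin{thm}\label{HC}
For every $N$ and $B$ one has $\hat Z=G\circ\Det[g]$ with a small kernel $G$.
\end{thm}

The proof is given in appendix~\ref{ApB}. We now apply the theorem to form factors. For sets of any cardinalities, put
\[
P(\bx|\bt)=\frac{\prod_{j<k}(x_j-x_k)\prod_{j<k}(t_k-t_j)}{\prod_{j,k}(x_j-t_k)}.
\]
For equal cardinalities this is the Cauchy determinant $\det(x_j-t_k)^{-1}$. With the notation of lemma~\ref{roots}, and for $u$ of color $s$, put
\begin{equation}
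R_L(u)=\frac{\prod_j(u-x^s_j)}{\prod_k(u-t^s_k)},\qquad
\cD_s=\frac{P(\bx^s|\bt^s)\prod_k2\sin\pi F_L(t_k^s)}{\bigl(\prod_j2\pi(\xi^x)'(x^s_j)\prod_k2\pi(\xi^t)'(t^s_k)\bigr)^{1/2}}.
\end{equation}

\begin{prop}\label{series}
Let $O$ be a local operator of charge $q$. There is a small kernel $H$, which depends holomorphically on the function $F_L$ and does not otherwise depend on $L$ or on the states, with the following property. Let $\gamma_s$ enclose $\bt^s$, and let $\gamma_s'$ enclose $\gamma_s$ and $\bx^s$, both contours being close to $[-B,B]$. Suppose that $\sin\pi F_L$ has no zeros on or inside $\gamma_s$. Then
\begin{equation}\label{exact}
\langle r+q,D+d,\lambda|O|r,D,\mu\rangle=\omega\,e^{\ii\pi r\cdot d}\;\frac{\cA_O[F_L,R_L]}{\sqrt{W(\bx)W(\bt)}}\prod_{s=1}^N\cD_s,
\end{equation}
where $\omega$ is a power of $\ii$ depending only on $r$ and $q$, and
\begin{multline}\label{A}
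\cA_O[F,R]=\sum_{k-l=q}\ \prod_s\frac{(-1)^{\binom{k_s+l_s}2}}{k_s!\,l_s!}\oint_{\gamma}\frac{d\bar v}{(2\pi\ii)^{|l|}}\oint_{\gamma'}\frac{d\bar u}{(2\pi\ii)^{|k|}}\,H(\bar u|\bar v)\prod_sP(\bar u^s|\bar v^s)\\
\times\prod_{v\in\bar v}\frac{R(v)e^{\ii\pi F(v)}}{2\sin\pi F(v)}\prod_{u\in\bar u}\frac1{R(u)}.
\end{multline}
Here $\#\bar u^s=k_s$ and $\#\bar v^s=l_s$.
\end{prop}

\begin{proof}
Let $O^\#(\bx|\bt)=\CC(\bx)O\BB(\bt)$ be computed in the chain of $M$ sites. By \eqref{one} and \eqref{cop}, $\hat O^\#$ is holomorphic in the strip and vanishes for large sets. In the chain of $L$ sites, \eqref{cop} and \eqref{sum} give
\begin{equation}\label{ZO}
\CC(\bx)O\BB(\bt)=\bigl(\alpha_0^L(\bx)Z_O\bigr)\star\bigl(\alpha_0^L(\bt)Z^T\bigr),\qquad
Z_O=\alpha_0^{-M}(\bx)\Bigl[O^\#\star\bigl(\alpha_0^M(\bt)Z\bigr)\Bigr].
\end{equation}
By \eqref{hat}, $\hat Z_O$ is a sum of terms
\[
\pm\,\alpha_0^{-M}(\bx_\so)\,\hat O^\#(\bx_\so|\bt_\so)\,e^{\delta_\st(\chi)}\hat Z(\bx_\st|\bt_\st),
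\]
where the holomorphic function $\chi$ depends only on the boundedly many variables $\bx_\so,\bt_\so$. We have
\[
e^{\delta(\chi)}\hat Z=\bigl(e^{\delta(\chi)}G\bigr)\circ\Det\bigl[g\,(e^{\chi(x)-\chi(t)}-1)\bigr]\circ\Det[g],
\]
and the function in the middle factor has no pole. Hence $\hat Z_O=G_O\circ\Det[g]$ with a small kernel $G_O$.

Next, $\widehat{Z^T}(\bx|\bt)=\hat Z(\bt|\bx)e^{-\ii\vartheta(\bx+\bt,\bx-\bt)/2}$. Thus the hatted form of \eqref{ZO}, divided by $\alpha_0^L(\bx)$, is
\[
\sum_{\rm part}\pm\,\hat Z_O(\bx_\so|\bt_\so)\,\hat Z(\bt_\st|\bx_\st)\,\frac{\alpha_0^L(\bt_\st)}{\alpha_0^L(\bx_\st)}\,e^{-\ii\vartheta(\bx+\bt,\delta_\st)/2}.
\]
By \eqref{BEexp} for both states, the last two factors combine into $y(\bx_\st)y(\bt_\st)$, where $y=e^{-\ii\pi F_L}$. Also $\hat Z(\bt|\bx)=(G^T\circ\Det[-g])(\bx|\bt)$. Therefore the sum equals
\begin{equation}\label{H}
H\circ\Det\bigl[g\,(1-y(t)^2)\bigr],\qquad H=G_O\circ\bigl(y(\bx)y(\bt)G^T\bigr)\circ\Det\bigl[g\,y(t)(y(t)-y(x))\bigr].
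\end{equation}
The kernel $H$ is small, uniformly for bounded $F_L$. The determinant following $H$ in \eqref{H} is
\[
\prod_sP(\bx_\st^s|\bt_\st^s)\prod_{t\in\bt_\st}2y(t)\sin\pi F_L(t).
\]

Now evaluate \eqref{A} by residues, starting with $\bar u$. A residue at $u=v$ leaves a function holomorphic in $v$ inside $\gamma$, and so gives zero. The remaining residues are at $\bar u=\bx_\so$ and $\bar v=\bt_\so$. For each color, direct substitution gives
\[
P(\bx|\bt)P(\bx_\so|\bt_\so)\prod_{x\in\bx_\so}\mathop{\rm Res}_xR_L^{-1}\prod_{t\in\bt_\so}\mathop{\rm Res}_tR_L=\pm(-1)^{\binom{k+l}2}P(\bx_\st|\bt_\st),
\]
where $\pm$ is the shuffle sign. So the first expression in \eqref{H} equals
\[
\cA_O[F_L,R_L]\prod_sP(\bx^s|\bt^s)\prod_{t\in\bt}2y(t)\sin\pi F_L(t).
\]
Removing the hat produces the factor $e^{\ii\vartheta(\bt,\bx)/2}=e^{\ii\vartheta(\bt,\delta_L)/2}$. Its product with $y(\bt)$ is $e^{\ii\pi r\cdot d}$ times a power of $\ii$. It remains to use \eqref{norm}.
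\end{proof}

For fixed contours, the terms of \eqref{A} are bounded by $Ce^{-c|k|^2}$, locally uniformly in $F$ and $R$. Thus $\cA_O$ is a holomorphic functional of $F$ and $R$.

\section{Thermodynamic limit}\label{TL}

Consider the free boson Fock space, with $[\mathsf a_m,\mathsf a_n]=m\delta_{m+n,0}$ and the orthonormal basis $|\lambda\rangle$ of Schur functions. Put
\begin{equation}
\begin{gathered}
V_\nu=\exp\Bigl(\nu\sum_{n\ge1}\frac{\mathsf a_{-n}}n\Bigr)\exp\Bigl(-\nu\sum_{n\ge1}\frac{\mathsf a_n}n\Bigr),\\
\cV_\nu(\lambda,\mu)=\langle\lambda|V_\nu|\mu\rangle=\sum_\eta s_{\lambda/\eta}[\nu]\,s_{\mu/\eta}[-\nu],
\end{gathered}
\end{equation}
where $[\nu]$ means that all power sums are set equal to $\nu$. This is a polynomial in $\nu$. With $\nu^\pm$ as in \eqref{nu}, let
\[
\Delta_s=\tfrac12\bigl((\nu_s^+)^2+(\nu_s^-)^2\bigr),\qquad \Delta=\sum_s\Delta_s=(\cZ d)^2+\tfrac14\bigl((\cZ^T)^{-1}q\bigr)^2.
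\]
The main result of the paper is the following.

\begin{thm}\label{main}
Let $N\ge1$ and $B_1,\dots,B_N>0$ be arbitrary, and let $O$ be any local operator of charge $q$. There is an entire function $A_O(d)$ such that, as $L\to\infty$ with $r=L\sn+O(1)$ and $D\in\RR^N$ bounded,
\begin{equation}\label{mainf}
\langle r+q,D+d,\lambda|O|r,D,\mu\rangle=\omega\,e^{\ii\pi r\cdot d}L^{-\Delta}\Bigl(A_O(d)\prod_{s=1}^N\prod_\pm\cV_{\nu_s^\pm}(\lambda_s^\pm,\mu_s^\pm)+o(1)\Bigr)
\end{equation}
for all fixed $\lambda,\mu$, locally uniformly in $d\in\CC^N$. Here $\omega$ is a power of $\ii$ depending only on $r$ and $q$. The amplitude $A_O$ does not depend on $D$, $\lambda$ or $\mu$, and is given by \eqref{amp}.
\end{thm}

For the proof we need the asymptotics of $\cD_s$. Fix $s$ and drop it from the notation. Put $\tau(u)=\zeta(u)/\sn$ and $\mathsf f(\tau(u))=F(u)$, and define
\begin{multline}
\mathcal E=\frac12\,(\delta\otimes\delta)\Bigl(\log\frac{u-v}{\tau(u)-\tau(v)}\Bigr)-\frac{\nu^++\nu^-}2\log2\pi-\frac14\int_0^1\!\!\int_0^1\Bigl(\frac{\mathsf f(\tau)-\mathsf f(\tau')}{\tau-\tau'}\Bigr)^2d\tau\,d\tau'\\
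-\frac12\int_0^1\Bigl(\frac{\mathsf f(\tau)^2-(\nu^-)^2}{\tau}+\frac{(q-\mathsf f(\tau))^2-(\nu^+)^2}{1-\tau}\Bigr)d\tau .
\end{multline}
We denote the Barnes function by $\sG$.

\begin{lemma}\label{disc}
Up to a sign depending only on $r_s$ and $q_s$,
\[
(L\sn_s)^{\Delta_s}\,\cD_s\longrightarrow e^{\mathcal E_s}\prod_\pm\sG(1+\nu_s^\pm)\,\cV_{\nu_s^\pm}(\lambda_s^\pm,\mu_s^\pm).
\]
This holds locally uniformly in $d$ if $\lambda=\mu=\varnothing$, and otherwise locally uniformly where $\nu_s^\pm\notin\ZZ$. If $d$ is bounded and $|\im F_L|\ge\eta$ on $\bt^s$, with $0<\eta<1$, then the left hand side is $O(\eta^{-C})$.
\end{lemma}

The lemma is proved in appendix~\ref{ApC}.

\begin{proof}[Proof of theorem~\ref{main}]
Let $\cF_L(d)$ be the left hand side of \eqref{mainf} divided by $\omega e^{\ii\pi r\cdot d}L^{-\Delta}$. We include the signs of lemma~\ref{disc} in $\omega$. On any bounded set, $\cF_L$ is holomorphic for large $L$.

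Suppose first that $\sin\pi F_s$ has no zeros on $J_s$ for any $s$. Then we can use fixed contours in proposition~\ref{series}. By lemma~\ref{roots}, $R_L$ converges on them to $R(u)=\exp\delta_s(\log(u-\cdot))$, where $\delta_s$ is the part of $\delta$ of color $s$. Lemma~\ref{disc} now gives \eqref{mainf} with
\begin{equation}\label{amp}
A_O(d)=\frac{\cA_O[F,R]}{\det(1+K)}\prod_{s=1}^N\sn_s^{-\Delta_s}e^{\mathcal E_s}\,\sG(1+\nu_s^+)\sG(1+\nu_s^-).
\end{equation}
For real $u$ we have $\im F(u)=-\cZ(u)\im d$. By lemma~\ref{pos}, our assumption therefore holds on the open set where all $\im d_s>0$. By Vitali's theorem, it remains to show that $\cF_L$ is locally bounded on $\CC^N$, uniformly in $L$. The case $\lambda=\mu=\varnothing$ then shows that \eqref{amp} extends to an entire function.

Let $d$ be bounded, and let all $\im d_s$ have the same sign, with $\eta\le|\im d_s|\le C\eta$ and $0<\eta\le1$. The difference $F_L-F$ is $O(1/L)$, holomorphic in $d$, and real for real $u$ and $d$. So its imaginary part is $O(\eta/L)$ for real $u$. Consequently, for $L$ larger than a number independent of $\eta$, we have $|\im F_L|\ge c\eta$ within distance $c\eta$ of the real segment spanned by $\bt^s$. We take $\gamma_s$ at this distance from the segment and keep $\gamma'_s$ fixed.

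The $t^s_j$ are real and at least $c/L$ apart. Up to boundedly many exceptions, they can be paired with the $x_j^s$ at distance $O(1/L)$. Hence on $\gamma_s$
\[
|R_L|\le(C/\eta)^{C}\prod_{1\le j\le CL}\Bigl(1+\frac{C}{L\eta+j}\Bigr)\le(C/\eta)^{C'}.
\]
Together with the smallness of $H$ and the last statement of lemma~\ref{disc}, this gives
\begin{equation}\label{logb}
|\cF_L(d)|\le\sum_{k\ge0}Ce^{-ck^2}(C/\eta)^{C(k+1)}\le\exp\bigl(C\log^2(2/\eta)\bigr).
\end{equation}

Now take any $d\in\CC^N$, and consider the analytic disc
\[
d_s(z)=d_s+\Lambda z-\ii z^2\im d_s,\qquad|z|\le1,\qquad\Lambda=1+2\max_s|\im d_s|.
\]
On its boundary, $\im d_s(e^{\ii\varphi})=\sin\varphi\,(\Lambda+2\sin\varphi\im d_s)$. Thus \eqref{logb} applies there with $\eta=|\sin\varphi|$. Since $\log|\cF_L(d(z))|$ is subharmonic and $\log^2|\sin\varphi|$ is integrable, $\cF_L(d)$ is locally bounded.
\end{proof}

\textsl{Remark.} For $O=1$ the theorem describes the orthogonality catastrophe between states with any two diagonal twists. Since $|A_1(0)|=1$, the exponent $(\cZ d)^2$ is exact for all $d$ outside a proper analytic subset, and in particular for all small $d$. For $q=d=0$ the theorem shows that the mean value of every local operator has a limit.

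For the periodic chain $d_s\in\ZZ+(q_{s-1}+q_{s+1})/2$, where $q_0=q_{N+1}=0$. So the next statement applies to at least one sector of the periodic chain for every one-site matrix unit.

\begin{prop}\label{nonzero}
The amplitude $A_O(d)$ is real-analytic in $(B_1,\dots,B_N)$. Let $O$ be the identity or a matrix unit ${\rm E}_{ab}$ on one site, and let $d$ be real with all $|d_s|<1$. Then $A_O(d)\ne0$ for all Fermi boundaries outside a proper real-analytic subset.
\end{prop}

The proof is given in appendix~\ref{ApD}.

\subsection{Currents}

For $q=d=0$ the leading term of \eqref{mainf} is diagonal, because $V_0=1$. The next term is given by the currents. Let $\mathcal J_s^\pm$ be the operator $\sum_{n\ne0}\mathsf a_n$ acting in the factor $(s,\pm)$ of the product of $2N$ Fock spaces.

\begin{prop}\label{curr}
Let $O$ have charge zero, and put $\langle O\rangle=\langle r,D,\varnothing|O|r,D,\varnothing\rangle$. There are constants $c_s^\pm$ such that, for all $\lambda$ and $\mu$,
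\[
L\,\langle r,D,\lambda|\,O-\langle O\rangle\,|r,D,\mu\rangle\longrightarrow\sum_{s,\pm}c_s^\pm\,\langle\lambda|\mathcal J_s^\pm|\mu\rangle .
\]
\end{prop}

\begin{proof}
Take $d=z(1,\dots,1)$ with $|z|\le z_0$. For small $z_0$ we have $A_1\ne0$ in this disc. By lemma~\ref{pos}, $\sin\pi F$ has no zeros on the zones when $|z|=z_0$. On this circle, \eqref{exact} shows that the ratio of the form factors of $O$ and of $1$ is $\mathcal R^{\lambda\mu}=\cA_O/\cA_1$. By \eqref{next} and the holomorphy of the functionals $\cA$,
\[
L(\mathcal R^{\lambda\mu}-\mathcal R^{\varnothing\varnothing})\longrightarrow\sum_{s,\pm}\bigl(|\lambda_s^\pm|-|\mu_s^\pm|\bigr)C_s^\pm(z),\qquad|z|=z_0,
\]
with some functions $C_s^\pm$. For large $L$, the ratio $\mathcal R^{\varnothing\varnothing}$ extends holomorphically to the disc, and equals $\langle O\rangle$ at $z=0$. Let $\cF^{\lambda\mu}_O$ be the function $\cF_L$ introduced above. Then $L(\cF_O^{\lambda\mu}-\mathcal R^{\varnothing\varnothing}\cF_1^{\lambda\mu})$ is holomorphic in the disc. It converges on the circle, and hence inside, to
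\[
A_1\,\sum_{s,\pm}\bigl(|\lambda_s^\pm|-|\mu_s^\pm|\bigr)C_s^\pm(z)\;\prod_{s',\pm}\cV_{\nu_{s'}^\pm}(\lambda_{s'}^\pm,\mu_{s'}^\pm).
\]
Take $\lambda$ to be a single box and $\mu=\varnothing$. Since $\nu_s^\pm$ is a non-zero multiple of $z$, we see that $C_s^\pm$ extends to the disc with at most a simple pole at $0$. For general $\lambda$ and $\mu$, we set $z=0$ and use
\[
\cV_0(\lambda,\mu)=\delta_{\lambda\mu},\qquad(|\lambda|-|\mu|)\,\partial_\nu\cV_\nu(\lambda,\mu)\big|_{\nu=0}=\sum_{n\ne0}\langle\lambda|\mathsf a_n|\mu\rangle.
\]
The constant phase is fixed by $\omega A_1(0)=1$.
\end{proof}

\subsection{Particles and holes away from the Fermi points}

Fix $m$ distinct real rapidities $v$, none of them a Fermi point. Put $\epsilon_v=1$ if $v$ lies outside its zone and $\epsilon_v=-1$ if it lies inside. For the left state, start from $r_s+q_s^0$ quantum numbers as in \eqref{BE}. For each $v$, add (if $\epsilon_v=1$) or remove (if $\epsilon_v=-1$) a half-integer $L\zeta(v)+O(1)$. The counting function is defined with the total number of roots $r_s+q_s$. In the first formula of \eqref{shift}, replace $q_s$ by $q_s^0$ and add $\sum_v\epsilon_vh(v)$. Put $\nu_s^+=q_s^0-F_s(B_s)$, $\nu_s^-=F_s(-B_s)$ and $\Delta=\sum_s\Delta_s$.

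\begin{prop}\label{bulk}
For these states, \eqref{mainf} holds with $L^{-\Delta-m/2}$ in place of $L^{-\Delta}$. The amplitude is an entire function of $d$ depending on the rapidities $v$. The phase $\omega$ may also depend on the added and removed quantum numbers.
\end{prop}

\begin{proof}
Take $B$ larger than all $|v|$. Since $\rho_s>0$ on $\RR$, the construction of the roots in appendix~\ref{ApA} applies, with the additional terms $\epsilon_vh(v)$ in \eqref{mid}. Proposition~\ref{series} is unchanged. The change in lemma~\ref{disc} is computed at the end of appendix~\ref{ApC}. The proof of theorem~\ref{main} then applies word for word.
\end{proof}

\section*{Conclusion}

We have obtained the thermodynamic limit of the form factors of all local operators in the $\mathfrak{gl}(N+1)$-invariant chain directly from the sum formula. The complexity of nested Bethe vectors is confined to the kernel $G$ of theorem~\ref{HC}, and it affects only the amplitudes. The exponents and the dependence on the excitations come from $N$ Cauchy determinants.

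Since $\sum_\lambda\cV_\nu(\lambda,\varnothing)^2z^{|\lambda|}=(1-z)^{-\nu^2}$, formal summation of \eqref{mainf} as in \cite{KKMST11b,KR16} gives terms of the two-point function that decay with exponent $2\Delta$. To make this summation a theorem, one still has to control the contribution of all other eigenstates.

The proof of theorem~\ref{HC} uses little beyond the sum formula, the residue \eqref{res} and finite-dimensional modules with arbitrary inhomogeneities. We expect it to extend to trigonometric and supersymmetric models, but we have not carried this out.

\appendix

\section{Proof of lemmas~\ref{pos} and~\ref{roots}}\label{ApA}

Let $k_1$ and $k_2$ be the positive functions with Fourier transforms $e^{-|k|/2}$ and $e^{-|k|}$. Then $K_{ss}=k_2$, $K_{s,s\pm1}=-k_1$, and $p'/2\pi=k_1$ for color $1$. On the whole line, $1+K$ has the symbol $e^{-|k|/2}(2\cosh\frac k2-\mathsf A)$, where $\mathsf A$ is the adjacency matrix of the Dynkin diagram. Since $\|\mathsf A\|<2$, the symbol is bounded below by a positive constant. This proves the first claim of lemma~\ref{pos}.

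For positivity we use the passage to the complement of the zone, as in \cite{YY66}. Consider the scalar equation $h+k_2*(1_Jh)=k_1*\mathsf m+b$, where $\mathsf m$ is a finite positive measure and $b\ge0$ is a constant. With $\varsigma(u)=1/(2\cosh\pi u)$, it is equivalent to
\[
h=\varsigma*\mathsf m+b/2+(\varsigma*k_1)*(1_{\RR\setminus J}h).
\]
The function $\varsigma*k_1$ is positive and has integral $1/2$. So $h>0$ on $\RR$, unless $\mathsf m=0$ and $b=0$. For $b=0$, integration of the original equation gives $\int_Jh\le\mathsf m(\RR)/2$.

Now solve the full system by iterating the coupling between adjacent colors. All the terms are non-negative. Each step multiplies the vector of their integrals over the zones by at most $\mathsf A/2$, so the series converges. The diagram is connected, so every component of the sum is strictly positive. Lemma~\ref{pos} follows.

We construct the roots by a fixed point argument for the counting function; compare \cite{Koz18} for rank one. Choose neighborhoods of the $J_s$ on which the $\zeta_s$ are univalent. Write $\xi=L\zeta+X$, where $X$ lies in a ball of the Banach space of bounded holomorphic functions on these neighborhoods. For large $L$, each quantum number $m_j$ in \eqref{BE} has the preimage
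\[
t_j=u_j-\frac{X(u_j)}{L\rho(u_j)}+O(L^{-2}),\qquad u_j=\zeta^{-1}(m_j/L).
\]
Put $e=r-L\sn$. The midpoint rule gives, for each color,
\begin{equation}\label{mid}
\sum_jh(t^s_j)=L\int_{J_s}h\rho_s+e_sh(B_s)-\int_{J_s}h'X_s+O(1/L).
\end{equation}
Since $\rho$ is even, $2\pi\zeta_s(u)=p(u)+\int\theta(u,v)\rho(v)dv+\pi\sn_s$. Therefore the definition of $\xi$ in \eqref{BE} becomes
\[
(1+K)X=\sum_{s'}\frac{e_{s'}\theta(\,\cdot\,,B_{s'})}{2\pi}+\frac e2-D+O(1/L).
\]
The remainder is holomorphic in $X$, so its derivative is also $O(1/L)$. The operator $1+K$ is invertible on our Banach space, because $K$ maps $L^2$ into it. The contraction principle gives a solution, holomorphic in $D$ and real for real $D$. Subtracting the formulas for $\bx$ and $\bt$, we obtain \eqref{shift}.

Replacing $\varnothing$ by $\mu$ at fixed $X$ changes \eqref{mid} by $\sum_\pm\pm|\mu_s^\pm|h'(\pm B_s)/(L\rho_s(B_s))+O(L^{-2})$. The resulting change of $X$ is obtained by applying $(1+K)^{-1}$, again up to $O(L^{-2})$. The same holds for $\lambda$. Thus there are functionals $\ell_s^\pm$, depending only on the Fermi boundaries, such that
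\begin{equation}\label{next}
\delta_L^{\lambda\mu}(h)-\delta_L^{\varnothing\varnothing}(h)=\frac1L\sum_{s,\pm}\bigl(|\lambda_s^\pm|-|\mu_s^\pm|\bigr)\ell_s^\pm(h)+O(L^{-2}).
\end{equation}

It remains to prove \eqref{nu}. The solution of \eqref{shift} is linear in $(q,d)$. For $q=0$ it is $F=-\cZ(u)d$, which is even in $u$. For $d=0$, the equation is invariant under $F(u)\mapsto q-F(-u)$, so that $\nu^+=\nu^-$. Hence $\nu^\pm=\pm\cZ d+\mathcal Mq$ for some matrix $\mathcal M$. The antisymmetry of $\theta$ gives $\delta(F-q/2+d)=0$. By \eqref{shift} this reads $(\nu^+)^2-(\nu^-)^2=2q\cdot d$. Therefore $\cZ^T\mathcal M=1/2$.\qed

\section{Proof of theorem~\ref{HC}}\label{ApB}

Put $G=\hat Z\circ\Det[-g]$. By \eqref{res} the poles of the two factors cancel, so $G$ is holomorphic in the strip. Let
\[
\mathcal I=[-B-1,B+1],\qquad\Omega=\{|\re u|\le B+2,\ |\im u|\le1/8\},\qquad\varrho=B+5.
\]
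Constants depend only on $N$ and $B$, unless indicated otherwise.

\paragraph{Short chains.} Let $\alpha$ be a product of $\ell$ functions $\alpha_{s,w}$, where $w\in\Omega$, $|w|=\varrho$ or $w=-\ii/2$. Then
\begin{equation}\label{short}
\hat S_\alpha(\bx|\bt)=0\quad\text{unless }\#\bx\le C\ell,\qquad\quad|\hat S_\alpha|\le e^{C\ell^2}\quad\text{on }\Omega.
\end{equation}
For $\ell=1$ the first statement holds because the module is finite-dimensional. The second holds because $\hat S_\alpha$ is holomorphic on $\Omega$ and continuous in $w$. In general, \eqref{cop} and \eqref{hat} express $\hat S_\alpha$ as a sum of at most $\ell^{C\ell}$ terms, each with at most $C\ell^2$ bounded factors.

\paragraph{Almost real rapidities.} Fix $n\ge2$. Call $(\bx|\bt)$ almost real if $\#\bx\le n$, $\bt\subset\mathcal I$ and $\bx\subset\mathcal I+\ii/(16n)$. For such sets, the exponential in \eqref{key} is at most $C^{\#\bx_\so}$.

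Take $\alpha=\alpha_{s,-\ii/2}$, where the color $s$ occurs in $\bx$. Then $|\alpha(\bt)|=1$ and $|\alpha(\bx)|\ge1+c/n$. By \eqref{key}, $(\alpha(\bx)-\alpha(\bt))\hat Z$ is a combination of at most $n^C$ values of $\hat Z$ on smaller almost real sets, with bounded coefficients. By induction, $|\hat Z|\le e^{Cn\log n}$.

To improve this bound, put
\[
\|\delta\|=\max_{s,\ |w|=\varrho}\log\bigl|\alpha_{s,w}(\bx)/\alpha_{s,w}(\bt)\bigr|.
\]
Apply \eqref{key} to the $\ell$-th power of the maximizing function, and divide by its value at $\bt$. Using \eqref{short}, we get for every integer $\ell\ge0$
\begin{equation}\label{realb}
|\hat Z(\bx|\bt)|\le\exp\bigl(Cn\log n+C\ell^2-\ell\|\delta\|\bigr).
\end{equation}

We also need to know that $\|\delta\|$ controls $\delta$. Let $\mathcal X$ be a family of real functions that are uniformly bounded and uniformly Lipschitz on $\mathcal I+\ii[0,1/16]$. We claim that for every $\varepsilon>0$ there is $C_\varepsilon$ such that
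\begin{equation}\label{comp}
|\delta(\chi)|\le\varepsilon n+C_\varepsilon(\|\delta\|+1),\qquad\chi\in\mathcal X,
\end{equation}
for all neutral almost real sets. The function $\log|\alpha_{s,w}(\bx)/\alpha_{s,w}(\bt)|$ is harmonic in $|w|\ge\varrho$ and vanishes at infinity, so $\|\delta\|\ge0$. If \eqref{comp} fails, there is a sequence with $n\to\infty$ and $\|\delta\|/n\to0$, along which $\delta/n$ converges weakly to real measures $\mathsf m_s$ on $\mathcal I$, not all zero.

The function $\int\log|\alpha_{s,w}|\,d\mathsf m_s$ is harmonic in $|w|\ge\varrho$, non-positive on the circle, and zero at infinity. So it vanishes identically. Expanding in $1/w$, we find that $\mathsf m_s$ annihilates $u^k-(u-\ii)^k$ for all $k\ge1$. These polynomials span all polynomials. Hence every $\mathsf m_s$ is zero, a contradiction.

\paragraph{A few complex rapidities.} Now let at most $m$ of the variables $\bt$ lie on $\partial\Omega$, where $m\ge1$, and let the others be as before. In \eqref{key}, take $\alpha$ to be the product of the functions $\alpha_{s,w}$ whose zeros are these variables. Only the terms in which they all belong to $\bt_\so$ survive, so $(\bx_\st|\bt_\st)$ is almost real. We divide by $\alpha(\bx)$.

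By \eqref{short} we have $\#\bx_\so\le Cm$ and $|\hat S_\alpha(\bx_\so|\bt_\so)/\alpha(\bx_\so)|\le e^{Cm^2}$. The modulus of
\[
\frac{\alpha(\bt_\st)}{\alpha(\bx_\st)}\,e^{-\ii\vartheta(\bx_\so+\bt_\so,\delta_\st)/2}
\]
is a product of at most $Cm$ factors $e^{\delta_\st(\chi)}$. Here $\chi$ is either $-\log|\alpha_{s,w}|$ with $w\in\partial\Omega$, or $\im\vartheta(v,\cdot)/2$ with $v\in\Omega$. We estimate these factors by \eqref{comp}. We estimate $\hat Z(\bx_\st|\bt_\st)$ by \eqref{realb}, with $\ell=\lceil CC_\varepsilon m\rceil$. The terms containing $\|\delta_\st\|$ then cancel. There are at most $4^n$ partitions, so
\begin{equation}\label{few}
|\hat Z(\bx|\bt)|\le\exp\bigl(Cn\log n+C\varepsilon mn+C'_\varepsilon m^2\bigr).
\end{equation}
On these sets $|x-t|\ge1/(16n)$, so $|\Det[-g]|\le e^{Cn\log n}$. Hence \eqref{few} also holds for $G$.

\paragraph{Use of antisymmetry.} Let $(\bx|\bt)$ be almost real with $\#\bx=n$. Some color has $k\ge n/N$ variables. Single out $m$ of the variables $\bt$ of this color. As a function of each of them, $G$ vanishes at the remaining $k-m$ points of $\mathcal I$, which we may assume distinct.

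By the Schwarz lemma in $\Omega$, $|G(\bx|\bt)|$ is at most $e^{-c_0m(k-m)}$ times the maximum of $|G|$ with these $m$ variables on $\partial\Omega$. Here $c_0>0$ depends only on $B$. Thus
\[
\log|G(\bx|\bt)|\le-c_0m(n/N-m)+C\varepsilon mn+C_\varepsilon'm^2+Cn\log n.
\]
First choose $\varepsilon$ so that $C\varepsilon<c_0/(2N)$. Then take $m=\lfloor\beta n\rfloor$ with $\beta$ small. This gives $|G|\le e^{-cn^2}$ on almost real sets, for large $n$.

\paragraph{A complex neighborhood.} Let $\bt\subset\partial\Omega$, and let $\bx$ lie in $\Omega'=\{|\re u|\le B+3/2,\ |\im u|\le1/10\}$. If $\alpha$ vanishes at all the $\bt$, then \eqref{key} reduces to $\hat Z=\hat S_\alpha/\alpha(\bx)$. Hence $|\hat Z|\le e^{Cn^2}$ by \eqref{short}, and the same bound holds for $G$. By the maximum principle, it holds for $G$ whenever all the variables are in $\Omega'$.

Finally, consider a point all of whose coordinates satisfy $|\re u|<B+1/2$ and $|\im u|<\varepsilon_0$. For large $n$ it can be written as $\mathbf p+2\ii\varepsilon_0\mathbf b$, where $\mathbf p$ is almost real and $\mathbf b$ is real with entries in $[-1,1]$. The function $G(\mathbf p+z\mathbf b)$ is bounded by $e^{Cn^2}$ in the disc $|z|\le1/40$, and by $e^{-cn^2}$ on its real diameter. By the two-constants theorem, it is at most $e^{-cn^2/2}$ at $z=2\ii\varepsilon_0$, provided $\varepsilon_0$ is small enough. This choice does not depend on $n$.\qed

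\section{Proof of lemma~\ref{disc}}\label{ApC}

We drop the color. Put $a_j=\xi^x(x_j)$, $b_k=\xi^x(t_k)$ and $F_k=F_L(t_k)$. The $a_j$ and the $b_k-F_k$ are the quantum numbers of the two states. Changing variables in $P$ gives
\begin{multline}\label{change}
\cD=(2\pi)^{-q/2}\exp\Bigl(\frac12(\delta_L\otimes\delta_L)\log\frac{u-v}{\xi^x(u)-\xi^x(v)}\Bigr)\prod_k\Bigl(\frac{(\xi^x)'(t_k)}{(\xi^t)'(t_k)}\Bigr)^{1/2}\\
\times P(\bar a|\bar b)\prod_k\frac{\sin\pi F_k}{\pi}.
\end{multline}
The exponential is asymptotic to $(L\sn)^{-q^2/2}$ times the exponential of the first term of $\mathcal E$. The next product tends to $e^{(F(B)-F(-B))/2}=e^{(q-\nu^+-\nu^-)/2}$.

\paragraph{The Fermi sea.} First replace $\bar a$ and $\bar b$ by $a_j^0=j-\frac12$ and $b_k^0=k-\frac12+F_k$. Put
\[
k'=r+1-k,\qquad e_{jk}=\frac{F_k-F_j}{k-j},\qquad\psi=\frac{\Gamma'}{\Gamma},\qquad\Upsilon_k(\nu)=\frac{\Gamma(k)e^{\nu\psi(k)}}{\Gamma(k+\nu)}.
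\]
We use the identities
\[
\prod_j(b_k^0-a_j^0)=\pm\,\Gamma(k+F_k)\Gamma(k'+q-F_k)\frac{\sin\pi F_k}\pi,\qquad\sum_{j<k}e_{jk}=\sum_kF_k\bigl(\psi(k)-\psi(k')\bigr).
\]
Up to a sign, they turn the second line of \eqref{change} into
\begin{equation}\label{gam}
\frac{\sG(r+q+1)}{\sG(r+1)}\,e^{-q\sum_k\psi(k)}\;\prod_{j<k}(1+e_{jk})e^{-e_{jk}}\;\prod_{k=1}^r\Upsilon_k(F_k)\Upsilon_{k'}(q-F_k).
\end{equation}
By the asymptotics of $\sG$, the factors in front of the products are asymptotic to $(2\pi/e)^{q/2}r^{q^2/2}$. Similarly,
\[
r^{\nu^2/2}\prod_{k\le r}\Upsilon_k(\nu)\longrightarrow(2\pi/e)^{-\nu/2}\,\sG(1+\nu).
\]
Since $e_{jk}=O(1/L)$, the logarithm of the first product in \eqref{gam} tends to the double integral term of $\mathcal E$.

We have $\log\Upsilon_k(\nu)=-\nu^2/(2k)+O(k^{-2})$, locally uniformly in $\nu$, and $F_k=\mathsf f(k/r)+O(1/L)$. So in the last product we may replace $F_k$ by $\nu^-$ in the first factor, and $q-F_k$ by $\nu^+$ in the second. The cost is the exponential of the last term of $\mathcal E$. For bounded $k$ or $k'$ we use only the continuity of the entire functions $\Upsilon_k$. Collecting the factors proves the lemma for $\lambda=\mu=\varnothing$.

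\paragraph{Excitations at the Fermi points.} The sets $\bar a,\bar b$ are obtained from $\bar a^0,\bar b^0$ by integer shifts of finitely many points near the two ends. In the ratio $P(\bar a|\bar b)/P(\bar a^0|\bar b^0)$, the two unshifted points at distance $j$ from an end contribute $1+O(j^{-2})$ together with the points shifted at that end. Boundedly many unpaired points, and the points shifted at the opposite end, contribute $1+O(1/L)$. The only denominators that can be small are the differences $a_j-b_k$, and there are boundedly many such factors. This gives the bound $O(\eta^{-C})$.

By dominated convergence, the ratio tends to the product over the two ends of
\begin{equation}\label{toep}
\lim_{n\to\infty}\frac{\det_{i,j\le n}\bigl(\nu+\lambda_i-i-\mu_j+j\bigr)^{-1}}{\det_{i,j\le n}(\nu-i+j)^{-1}},\qquad(\nu,\lambda,\mu)=(\nu^\pm,\lambda^\pm,\mu^\pm).
\end{equation}
This limit is holomorphic for $\nu\notin\ZZ$. We show that it equals $\cV_\nu(\lambda,\mu)$ by the standard argument for Toeplitz minors \cite{BD02,TW02}. It suffices to take $\nu$ purely imaginary.

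The numbers $\sin\pi\nu/(\pi(\nu+k))$ are the Fourier coefficients of $(1-z)^{-\nu}(1-1/z)^{\nu}$. On the unit circle this function is positive, and both factors are bounded with bounded inverses. So the inverses of the finite Toeplitz matrices converge strongly. Let $m$ bound the lengths of $\lambda$ and $\mu$, and take Schur complements with respect to the indices $i,j>m$. By the triangular factorization of the symbol, the numerator's complement converges to the $m\times m$ matrix
\[
\sum_{k\ge-m}h_{\lambda_i-i-k}[\nu]\,h_{\mu_j-j-k}[-\nu],
\]
where $h_k$ are the complete symmetric functions. By the Cauchy--Binet and Jacobi--Trudi formulas, its determinant is $\cV_\nu(\lambda,\mu)$. For the denominator it is $1$. This proves the lemma.

\paragraph{The states of proposition~\ref{bulk}.} Now $\bar a^0$ has $r+q^0$ points, and \eqref{gam} holds with $q^0$ in place of $q$. Up to signs, a particle with quantum number $a$ and a hole with quantum number $a=a_l^0$ multiply $P(\bar a^0|\bar b^0)$ by
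\[
\frac{\prod_j(a-a_j^0)}{\prod_k(a-b_k^0)}\qquad\text{and}\qquad\frac{\prod_k(a-b_k^0)}{\prod_{j\ne l}(a-a_j^0)},
\]
respectively. Pair $a_k^0$ with $b_k^0$. The first expression is then $L^{q^0}$ times a convergent factor. The second is $L^{-q^0}$ times a convergent factor, because Euler's product for the sine gives
\[
F_l\prod_{k\ne l}\Bigl(1-\frac{F_k}{l-k}\Bigr)\longrightarrow\frac{\sin\pi F(v)}\pi\exp\Bigl(-{\rm v.p.}\!\int_J\frac{F\,d\zeta}{\zeta(v)-\zeta}\Bigr).
\]
Both limits are locally uniform in $d$. Each pair $v,v'$ of the given color contributes $L^{\epsilon_v\epsilon_{v'}}$ times a convergent factor. If $m_s$ of the rapidities $v$ have this color, the additional power of $L$ is
\[
-\tfrac12q^2+\tfrac12(q^0)^2+q^0(q-q^0)+\tfrac12\bigl((q-q^0)^2-m_s\bigr)=-\tfrac12m_s.
\]
The shifts at the Fermi points change the new factors by $1+O(1/L)$.\qed

\section{Proof of proposition~\ref{nonzero}}\label{ApD}

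Let $d$ lie in a small ball around a point $d^0$ with all $\im d^0_s>0$. After rescaling the zones to $[-1,1]$, every ingredient of \eqref{amp} is holomorphic in the $B_s$ near their real values. Expand $A_O$ in homogeneous polynomials in $d-d^0$. On the unit ball, the term of degree $k$ is at most $C^{k+1}$ for these complex $B_s$.

For real $B_s$ in a compact set, the proof of theorem~\ref{main} bounds $A_O$ uniformly on compact sets of $d$. So for real $B_s$ the same term is at most $C_\Lambda\Lambda^{-k}$, for every $\Lambda>1$. By the two-constants theorem, the expansion converges for all $d$ on a fixed complex neighborhood of the real boundaries. This proves real-analyticity. It remains to find one choice of boundaries for which $A_O(d)\ne0$.

Take all $B_s=\varepsilon\to0$. Then $F_s=q_s/2-d_s+O(\varepsilon)$ for $|u|\le3\varepsilon$, and $\nu_s^\pm\to q_s/2\pm d_s$. Assume for the moment that $q_s/2-d_s\notin\ZZ$ for all $s$. In \eqref{A}, take circles of radii $2\varepsilon$ and $3\varepsilon$. By scaling, the term with indices $k,l$ is of order $\prod_s\varepsilon^{(k_s+l_s-q_s^2)/2}$, with a summable coefficient.

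Let $O={\rm E}_{ab}$. By \eqref{one} and \eqref{H}, $H$ vanishes unless $k_s\ge1$ for $s<a$ and $l_s\ge1$ for $s<b$. For the smallest such indices, $H=\hat O^\#/\alpha_0(\bx)$, which is non-zero at the origin. For $O=1$ the smallest indices are $k=l=0$, and there $H=1$. The corresponding term dominates, and its leading part factorizes over the colors.

To evaluate it, expand $R$ at infinity, where $R(u)=u^{q_s}(1-\delta_s(u\mapsto u)/u+\dots)$. If $q_s=0$, the first moment of $\delta_s$ is $2d_s\varepsilon+O(\varepsilon^2)$. Up to non-vanishing factors, the contribution of color $s$ is
\[
\varphi_s=1,\quad1,\quad\frac1{\cos\pi d_s},\quad\frac{\varepsilon d_s}{\sin\pi d_s}\qquad\text{for}\quad(k_s,l_s)=(0,0),\ (1,0),\ (0,1),\ (1,1).
\]
Divide $A_O$ by the nowhere vanishing factor $\prod_s\sn_s^{-\Delta_s}e^{\mathcal E_s}$ and by the leading power of $\varepsilon$. The result is entire in $d$. It converges to a nowhere vanishing function times
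\[
\prod_s\sG\bigl(1+\tfrac{q_s}2+d_s\bigr)\,\sG\bigl(1+\tfrac{q_s}2-d_s\bigr)\,\varphi_s\big|_{\varepsilon=1}.
\]
The convergence is uniform on tori that avoid the excluded values of $d$. By the maximum principle, it holds for all $d$.

Finally,
\[
\frac{\sG(\frac12+d)\,\sG(\frac12-d)}{\cos\pi d}=\frac1\pi\,\sG(\tfrac32+d)\,\sG(\tfrac32-d),
\]
and $\sG$ vanishes only at the non-positive integers. So the limit is non-zero when all $|d_s|<1$. Hence $A_O(d)\ne0$ for small $\varepsilon$.\qed

\end{document}
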